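\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Partial Hadamard Matrices with $n-n^{1/2+o(1)}$ Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the largest number of mutually orthogonal vectors in $\{\pm1\}^n$. The Hadamard conjecture asserts that this number is $n$ whenever $4$ divides $n$. We prove that it is at least $n-n^{1/2+o(1)}$ for every such $n$, improving the bound $n-O(n^{3/4})$ of Young. The proof is unconditional. It follows that, in every length divisible by four, both {\em (a)} the Plotkin bound for binary codes of relative distance one half and {\em (b)} the Rao bound for two-level orthogonal arrays of strength two are attained up to an additive error of $n^{1/2+o(1)}$.
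\end{abstract}

\section{Introduction}

Mutually orthogonal sign vectors are a basic tool in coding theory, in the design of experiments and in derandomization. In each of these areas one wants as many vectors as the length allows. Three such vectors of length $n$ exist only if $4\mid n$, and the Hadamard conjecture \cite{paley} predicts that there are then $n$ of them. The conjecture is open; see the survey \cite{survey}.

Two ways of approximating it have been pursued. The first keeps all the rows and restricts the length, by requiring $n$ to be divisible by a large power of two \cite{seberry,craigen}. The second allows every multiple of four and gives up some of the rows \cite{dlg,gs,dll,young}. This paper takes the second route.

We prove one theorem and one corollary. Theorem \ref{thm:main} shows that only $n^{1/2+o(1)}$ rows need to be given up, and Corollary \ref{cor:codes} restates this for codes and orthogonal arrays. We do not prove the Hadamard conjecture itself.

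The main new device is to interlace two matrices that are built on cyclic groups of {\em different} orders. Their supports fit together except near a few seams, and we discard the rows near the seams.

\section{Main Contributions}

\subsection{Setup}

\noindent{\bf The problem:} A {\em sign matrix} has entries $\pm1$, and a {\em ternary matrix} has entries $0,\pm1$. A {\em partial Hadamard matrix} is a sign matrix $X$ with $n$ columns and $XX^\top=nI$. Let $R(n)$ be the largest possible number of its rows. How small is $n-R(n)$ when $4\mid n$?\\

\noindent{\bf The construction:} Hadamard matrices are easiest to build when the order is divisible by a large power of two. We therefore write $n$ as such a number plus a Paley order $m$. The last $m$ columns of our matrix consist of the rows of a Hadamard matrix of order $m$, each repeated, up to sign, about $n/m$ times. The other columns must cancel the inner products that the repetition creates. About $m$ rows are lost in this way, so we want the repetitions to be long.

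\subsection{Guarantee for Every Admissible Length}

\begin{theorem}[Square-Root Deficiency]\label{thm:main}
For every $\delta>0$ there is an $n_0$ such that
\[
R(n)\ \ge\ n-n^{1/2+\delta}
\]
for all multiples $n\ge n_0$ of four.
\end{theorem}

\begin{remark*}
(a) There is no exceptional set of lengths. In particular, the theorem covers $n=4p$ with $p$ prime. (b) Our estimate for the number of lost rows contains terms of order $m$ and of order $n/m$. No choice of $m$ brings it below $n^{1/2}$.
\end{remark*}

\textbf{Comparison with previous work.}
De Launey and Gordon \cite{dlg} obtained $R(n)\ge(1/2-o(1))n$ under the extended Riemann hypothesis. The work of Graham and Shparlinski \cite{gs} makes this unconditional; see \cite[Theorem A]{dll}. Young \cite{young} recently proved $R(n)\ge n-O(n^{3/4})$.

Young's paper is the closest to ours. The plan of appending repeated Hadamard rows appears there, with repetitions of length about $n^{1/4}$. We also use its binary family of anticommuting matrices, its way of turning a polynomial into two skew matrices, and its idea of sharing the binary family between two eigenspaces. Adjusting a Gram matrix by the blocks $J$, $J-2I$ and a Paley core goes back to Seberry \cite{seberry}.

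Repetitions of length close to $n^{1/2}$ raise three new difficulties. First, the all-ones blocks that correct the residue of $n$ modulo a power of two act too strongly on the repeated vectors. We put these blocks in a layer that is orthogonal to the appended columns. Second, a block construction forces the repetition length to divide $n-m$. Using two different cyclic groups removes this condition. Third, the parameters must have a product very close to $n$. We let the repetition length contain a factor that need not be prime, so that no result on primes in short intervals is required.

\subsection{Codes and Orthogonal Arrays}

\begin{corollary}\label{cor:codes}
Let $4\mid n$. There is a binary code of length $n$ and minimum distance $n/2$ with at least $2n-n^{1/2+o(1)}$ words. There is a two-level orthogonal array of strength two with $n$ runs and at least $n-n^{1/2+o(1)}$ factors.
\end{corollary}
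\begin{proof}
For the code, take the rows of a partial Hadamard matrix and their negatives. For the array, negate columns so that the first row is constant, delete that row, and transpose.
\end{proof}

The corresponding upper bounds of Plotkin and Rao are $2n$ and $n-1$.

\section{Proof of Theorem \ref{thm:main}}

Fix $0<\epsilon<1/20$ and let $n=4p$ be large. We show that $n-R(n)\le n^{1/2+3\epsilon+o(1)}$, which implies the theorem.

We first fix notation. The identity and all-ones matrices are $I$ and $J$. We call $MM^\top$ the {\em Gram matrix} of $M$, and {\em skew} means skew-symmetric. Supports are identified with $0/1$ matrices. Two supports are {\em complementary} if they add up to $J$. Put
\[
H=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
H'=\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
J_\pm=\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix}.
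\]
The matrices $H,H',\Omega$ anticommute pairwise. We write $H_{2^s}=H^{\ot s}$. A matrix defined on some factors of a product index set acts as the identity on the others, and Kronecker factors are reordered as needed.

The proof has five steps. Step 1 reduces the theorem to finding two ternary matrices $U$ and $V$. Step 2 collects building blocks, and Step 3 chooses the parameters. Steps 4 and 5 construct $V$ and $U$.

\subsection{Step 1: Reduction to Two Layers}

The following identity is of the kind used by Miyamoto \cite{miyamoto}.

\begin{lemma}\label{lem:layers}
Let $U,V$ be ternary matrices of the same size, with $\rho$ rows and complementary supports. Suppose that there are sign matrices $Z_U,Z_V$ with
\[
2UU^\top+Z_UZ_U^\top=2VV^\top+Z_VZ_V^\top=2pI.
\]
Then $R(4p)\ge2\rho$.
\end{lemma}
\begin{proof}
The matrix
\[
X=\Big[\ U\ot J_++V\ot J_-\ \Big|\ Z_U\ot(1,1)^\top\ \Big|\ Z_V\ot(1,-1)^\top\ \Big]
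\]
is a sign matrix. Since $J_\pm^2=2J_\pm$ and $J_+J_-=0$, we have $XX^\top=2pI\ot(J_++J_-)=4pI$. The diagonal shows that $X$ has $4p$ columns.
\end{proof}

Note that $U$ and $V$ are related only through their supports.

\subsection{Step 2: Building Blocks}

Lemmas \ref{lem:golay}--\ref{lem:N} are proved in the appendix. A {\em sign polynomial of length $j$} has $j$ consecutive coefficients equal to $\pm1$ and all others zero. The first lemma appears in \cite{young}, which refers to \cite{mark}.

\begin{lemma}\label{lem:golay}
There is a positive integer $k=k(n)=o(\log n)$ with the following property. For each $0\le j\le n$ there are at most $k$ sign polynomials $\pi_i$, of total length $j$, with $\sum_i\pi_i(z)\pi_i(z^{-1})=j$.
\end{lemma}

From now on we set
\[
t=200k,\qquad g=2^{5t+1},\qquad b=g^4,\qquad h=2bg^2.
\]
The numbers $g,b,h$ are powers of two of size $n^{o(1)}$.

Anticommuting symmetric Hadamard matrices are used in \cite{young}, following Kolpakov \cite{kolpakov}. We need arbitrary commutation patterns.

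\begin{lemma}\label{lem:K}
For any signs $\sigma_{ij}$, $0\le i<j<t$, there are symmetric Hadamard matrices $K_0,\dots,K_{t-1}$ of order $4^t$ with $K_iK_j=\sigma_{ij}K_jK_i$.
\end{lemma}

For a prime $\ell\equiv3\pmod4$, let $Q$ be the circulant matrix of the Legendre symbol modulo $\ell$. It is skew, $QJ=0$, and $QQ^\top=\ell I-J$; moreover $\ell+1$ is a Hadamard order \cite{paley}. Let $\kappa$ be the product of $Q+I$ and the permutation matrix of $y\mapsto-y$. Then $\kappa$ is a symmetric sign matrix, $\kappa^2=(\ell+1)I-J$, and $\kappa c=c^\top\kappa$ for every circulant $c$.

\begin{lemma}\label{lem:Phi}
Let $\ell\le n$ be odd.
\begin{enumerate}
\item There are a symmetric Hadamard matrix $S$ of order $2\cdot4^t$ and a skew ternary matrix $\Phi^\circ$ with support $J_{2\cdot 4^t}\ot(J_\ell-I_\ell)$ and Gram matrix $2\cdot4^t(\ell-1)I$. For every circulant $c$ of order $\ell$, the matrix $\Phi^\circ$ commutes with $I\ot c$ and with $S\ot c$.
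\item If $\ell\equiv3\pmod 4$ is prime, there is also a symmetric Hadamard matrix $S'$, commuting with $S$, such that $\Psi=S'\ot\kappa$ commutes with $\Phi^\circ$.
\end{enumerate}
\end{lemma}

By the first part, $\Phi=S\ot I+\Phi^\circ$ is a Hadamard matrix. After doubling, every multiple of $2\cdot4^t$ up to $n$ is therefore a Hadamard order. In particular $R(n)=n$ if $g\mid p$. We assume from now on that $g\nmid p$. Let $r$ be the remainder of $p$ modulo $b$, so that $0<r<b$ and $\gcd(r,b)$ divides $g$.

The next lemma uses the signed-group method of Craigen \cite{craigen}. It provides a substitute for $Q$ in orders that need not be prime.

\begin{lemma}\label{lem:N}
Let $a<n$ and $a\equiv3\pmod4$. There are a Hadamard matrix $W$ of order $2^t$ and a ternary matrix $N$ with support $J_{2^t}\ot(J_a-I_a)$ such that $N$ commutes with $W\ot I$ and $W^\top\ot I$, and
\[
NN^\top=N^\top N=2^tI\ot(aI-J),\qquad N(I\ot J)=(I\ot J)N=0.
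\]
\end{lemma}

\textbf{Coefficient matrices.}
In order $2^s$, consider the matrices $I_{2^{s-j-1}}\ot\Omega\ot H_{2^j}$ for $0\le j<s$. They are skew, they anticommute with each other and with $H_{2^s}$, their Gram matrices are $2^jI$, and their supports partition $J-I$. For $0\le y<2^s$, let $C_{2^s}(y)$ be the sum of those for which the $j$-th binary digit of $y$ is one. Its Gram matrix is $yI$.

Put $Y=C_g(g-1)$, $C=C_b(r)$ and $\bar C=I+C_b(b-1-r)$. Then $C\bar C^\top$ is skew, while $CH_b$, $\bar CH_b$ and $YH_g$ are symmetric. Define five ternary matrices of order $2b$:
\[
A=C\ot I_2,\quad B=C\ot\Omega+\bar C\ot H,\quad F=H_b\ot H,\quad P=\bar C\ot H',\quad P'=C\ot H.
\]
The supports of $A,B$ are complementary, and so are those of $P,P'$. Each of the five matrices $c$ has Gram matrix $w(c)I$, where $w(c)$ is $r$, $2b-r$, $2b$, $2b-2r$ and $2r$, respectively. Multiplying factor by factor shows that
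\begin{equation}\label{eq:types}
\begin{aligned}
&AF^\top,\ BF^\top,\ AP'^\top,\ FP'^\top,\ PP'^\top&&\text{are symmetric},\\
&AB^\top,\ AP^\top,\ BP^\top,\ FP^\top&&\text{are skew}.
\end{aligned}
\end{equation}
For $c\in\{P,P'\}$, the number $\gcd(4h,4g^2w(c))=8g^2\gcd(b,r)$ divides $b/16$. Hence every multiple $y\ge4h^2$ of $b/16$ can be written with integers $\alpha,\beta$ as
\begin{equation}\label{eq:frob}
y=4h\alpha+4g^2w(c)\beta,\qquad \alpha\ge0,\quad0\le\beta<h.
\end{equation}

The last lemma of this step lets us add many matrices without creating cross terms.

\begin{lemma}\label{lem:assembly}
Let $T,T',M_1,\dots,M_j$ be square matrices of the same order, with $j<t$. Suppose that $TT'^\top$ is symmetric, that all $M_iT^\top$ and $M_iT'^\top$ are skew, and that each $M_iM_{i'}^\top$ is symmetric or skew. Then there are symmetric Hadamard matrices $K_0,\dots,K_j$ of order $4^t$ such that, for $K\in\{I,K_0\}$, the Gram matrix of
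\begin{equation}\label{eq:assembly}
I_g\ot I_{4^t}\ot T+Y\ot K\ot T'+\sum_{i=1}^jH_g\ot K_i\ot M_i
\end{equation}
is the sum of the Gram matrices of its $j+2$ summands.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:K} with $K_0$ commuting with all $K_i$. For $1\le i<i'$, let $K_i,K_{i'}$ anticommute if $M_iM_{i'}^\top$ is symmetric, and commute otherwise. Since $Y$ is skew and $YH_g$ is symmetric, $X_1X_2^\top$ is skew for any two distinct summands $X_1,X_2$.
\end{proof}

\subsection{Step 3: Choice of Parameters}

We need the following fact from number theory. Its proof is in the appendix.

\begin{lemma}\label{lem:primes}
For large $n$ there are integers
\[
a=n^{\epsilon+o(1)},\qquad\ell=n^{1/2-3\epsilon+o(1)},\qquad m=n^{1/2+2\epsilon+o(1)}
\]
such that $\ell$ and $m-1$ are prime, $a\equiv\ell\equiv-1$ and $m\equiv n$ modulo $16h$, and
\[
n-4a(\ell+1)m=n^{1/2+3\epsilon+o(1)}.
\]
\end{lemma}

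Both $m$ and $a+1$ are Hadamard orders, and $\ell>a$. Put
\[
L=a\ell,\qquad\mu=m/4,\qquad x=(p-r)/4.
\]
Then $\mu\equiv r\pmod b$, and $b/4$ divides $x$. Choose an odd $q$, not divisible by $\ell$, such that
\begin{equation}\label{eq:zeta}
\zeta:=2x+r-\mu-2hqL\ \in\ [4h^2,\ 4h^2+8hL).
\end{equation}
This is possible because two consecutive odd values of $q$ satisfy \eqref{eq:zeta}. The number $\zeta$ is a multiple of $b/2$, and $hq=(1+o(1))\mu$. Finally, put $q'=(n-m)/(8h)-qL$. This is an odd integer, and
\begin{equation}\label{eq:qprime}
4hq'=p-r+2\zeta,\qquad4h(q'-qL)=2\mu+4\zeta-2r>0.
\end{equation}

\textbf{Cell types.}
Let $\Lambda=[a]\times\Z_\ell$. On $\Lambda$ write $\JJ_1=J_a\ot I_\ell$, $\JJ_2=I_a\ot J_\ell$ and $\JJ=J_a\ot J_\ell$. Let $D$ be a normalized Hadamard matrix of order $a+1$ with its first row and column removed. It commutes with $J$, and $DD^\top=D^\top D=(a+1)I-J$.

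The matrix $V$ will itself consist of two layers, numbered $0$ and $1$. Table \ref{tab:types} lists twelve ways to divide a $\Lambda\times\Lambda$ cell between them. Each Kronecker product in the table, and the difference in type 8, is called a {\em block}. The symbols are read as follows.
\begin{itemize}
\item In the first factor, $N$ is the matrix of Lemma \ref{lem:N}. Any other symbol $X$ stands for $W\ot X$ in layer 0, and for $H_{2^t}\ot X$ in layer 1.
\item In the second factor, $\Phi,\Phi^\circ,\Psi$ are the matrices of Step 2. Any other symbol $X$ stands for $S\ot X$.
\end{itemize}
Thus a block $\psi$ is a ternary matrix indexed by $[2^{3t+1}]\times\Lambda$. Its support is $J\ot\Sigma$ for a symmetric $0/1$ matrix $\Sigma$ on $\Lambda$, and
\[
\psi\psi^\top=2^{3t+1}I\ot\Gamma(\psi)
\]
for a matrix $\Gamma(\psi)$ on $\Lambda$. Within each type, the supports of the blocks partition $J$. In layer 1, the sum of the $\Gamma(\psi)$ of type $\tau$ is $c_\tau\JJ_1+c'_\tau\JJ$ plus a multiple of $I$.

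\begin{table}[ht]
\centering
\caption{The twelve cell types}\label{tab:types}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ll|lll}
$\tau$&block in layer 0&its $\Gamma$&blocks in layer 1&$c_\tau$&$c'_\tau$\\\hline
0&none&&$D\ot\Phi$&$-\ell$&0\\
1&$N\ot J$&$\ell(a\JJ_2-\JJ)$&$I\ot\Phi$&0&0\\
2&$J\ot\Psi$&$a((\ell+1)\JJ_1-\JJ)$&none&0&0\\
3&$I\ot\Psi$&$(\ell+1)I-\JJ_2$&$(J-I)\ot\Phi$&$(a-2)\ell$&0\\
4&$I\ot I$&$I$&$(J-I)\ot I,\ \ D\ot\Phi^\circ$&$a-1-\ell$&0\\
5&$J\ot I$&$a\JJ_1$&$D\ot\Phi^\circ$&$1-\ell$&0\\
6&$N\ot I$&$aI-\JJ_1$&$I\ot I,\ \ D\ot\Phi^\circ$&$1-\ell$&0\\
7&$N\ot\Phi$&$\ell(aI-\JJ_1)$&$I\ot\Phi$&0&0\\
8&none&&$J\ot J-2I\ot I$&0&$L-4$\\
9&none&&$J\ot(Q+I)$&$a(\ell+1)$&$-a$\\
10&none&&$(J-2I)\ot I,\ \ D\ot\Phi^\circ$&$a-3-\ell$&0\\
11&none&&$J\ot\Phi$&$a\ell$&0
\end{tabular}
\end{table}

Put $\Hin=H_{2^t}\ot S$, and let $\varphi=J_a\ot\kappa$ on $\Lambda$. Lemmas \ref{lem:Phi} and \ref{lem:N} give two commutation properties.
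\begin{itemize}
\item[(C0)] The blocks of layer 0 and their transposes commute with each other and with $I\ot\varphi$. For the last claim, note that $\Phi$ occurs only together with $N$, and then both products with $I\ot\varphi$ vanish.
\item[(C1)] The blocks of layer 1 and their transposes commute with each other, with $I\ot\JJ$, with $\Hin\ot\JJ$, and with $\Hin\ot I_a\ot c$ for every circulant $c$.
\end{itemize}

\textbf{Multiplicities.}
Put $w_0=2bg-r$ and $w_1=2bg(g-1)+h$.

\begin{lemma}\label{lem:mult}
There are multiples $y_1,\dots,y_{11}\ge4h^2$ of $b/16$, with sum $(1+o(1))\mu$, such that
\begin{align}
\ell y_1+a(y_2+w_0)&=\mu,\label{eq:1}\\
y_3&=a\ell y_1,\label{eq:2}\\
y_4+a^2y_5&=x-a(\ell+1)\mu,\label{eq:3}\\
y_6+\ell y_7&=a(\ell+1)(y_2+w_0)+ay_5,\label{eq:4}\\
ay_9-(L-4)y_8&=r(L-1)+w_1L,\label{eq:5}\\
\textstyle\sum_{\tau=0}^{11}c_\tau y_\tau&=0,\label{eq:6}
\end{align}
where $y_0=2h(q-1)-\sum_{\tau\ge1}y_\tau$.
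\end{lemma}
\begin{proof}
We solve the equations in order, taking $y_1,\dots,y_9$ to be multiples of $b/4$. Modulo $b$ we have $a\equiv\ell\equiv-1$, $L\equiv1$, $w_0\equiv-r$, $w_1\equiv0$ and $\mu\equiv r$. So $\mu-aw_0$ and the right sides of \eqref{eq:3}--\eqref{eq:5} are multiples of $b/4$. Also $\gcd(a,\ell)=\gcd(a,L-4)=1$. We can therefore choose $y_1,y_4,y_6,y_8$ in intervals that start at $4h^2$ and have lengths $ab$, $a^2b$, $\ell b$, $ab$, respectively. The other unknowns are then determined. By Lemma \ref{lem:primes},
\[
y_2\sim\mu/a,\qquad y_3\le a^2\ell\,n^{o(1)},\qquad y_5=n^{1/2+\epsilon+o(1)},\qquad y_7\sim\mu,\qquad y_9\le a\ell\,n^{o(1)},
\]
and all of them are at least $4h^2$.

Equation \eqref{eq:6} now reads
\[
(a-3)y_{10}+(a+1)\ell y_{11}=2h(q-1)\ell-\sum_{\tau=1}^9(\ell+c_\tau)y_\tau .
\]
The right side is a multiple of $b/4$. It equals $(1+o(1))\ell\mu$, because $2hq\sim2\mu$ and $a^3\ell=n^{1/2+o(1)}$. Since $\gcd(a-3,(a+1)\ell)=4$, there is a solution in multiples of $b/16$ with $4h^2\le y_{10}\le4h^2+(a+1)\ell b$. It has $y_{11}\sim\mu/a$. Every $y_\tau$ with $\tau\ge1$ other than $y_7$ is $o(\mu)$.
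\end{proof}

\subsection{Step 4: Construction of $V$}

The two layers of $V$ are indexed by
\[
\RR_0\times\RR_1\times[2b]\times[2]\times[2]\times\Z_q\times\Lambda,
\]
where each $\RR_i=[4^t]\times[2^{3t+1}]$ has $g$ elements. We call the first copy of $[2]$ the {\em pair index}, the second copy the {\em half}, and an element of $\Z_q\times\Lambda$ a {\em site}. The {\em offset} of a position is the difference of its two $\Z_q$-coordinates.

For $i=0,1$ we build a matrix $G_i$ of the form \eqref{eq:assembly}. The first Kronecker factor in \eqref{eq:assembly} acts on $\RR_{1-i}$, and the second acts on the part $[4^t]$ of $\RR_i$. The matrices $T,T',M_1,M_2,\dots$ act on the remaining factors.

\textbf{Placing a block.}
For $c\in\{F,P,P'\}$ and a normal matrix $f$, define the two {\em terms of $(c,f)$} to be
\begin{equation}\label{eq:terms}
\begin{aligned}
&c\ot I_2\ot(f-f^\top),&&c\ot\Omega\ot(f+f^\top)&&\text{if }c\in\{F,P'\},\\
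&c\ot\Omega\ot(f-f^\top),&&c\ot I_2\ot(f+f^\top)&&\text{if }c=P.
\end{aligned}
\end{equation}
The middle factor acts on the pair index. The factor that follows $c$ is skew in the first line and symmetric in the second. In both lines the two Gram matrices add up to $4w(c)I\ot ff^\top$.

Let $z$ be the cyclic shift of $\Z_q$, and let $\mathcal I$ be an interval in $\{1,\dots,(q-1)/2\}$. Take the polynomials $\pi$ of Lemma \ref{lem:golay} for $j=|\mathcal I|$, translated so that their exponents partition $\mathcal I$. To {\em place $(c,\psi)$ on $\mathcal I$} means to add to the list $M_1,M_2,\dots$ twice each term of each $(c,\pi(z)\ot\psi)$.

The resulting summands of \eqref{eq:assembly} have entries $0,\pm2$ and disjoint supports. They cover exactly the positions that join a half to itself, have offset in $\pm\mathcal I$, and lie in the supports of $c$ and $\psi$. Their Gram matrices add up to
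\begin{equation}\label{eq:place}
4\cdot4g^2w(c)|\mathcal I|\cdot\Gamma(\psi).
\end{equation}

\textbf{Nonzero offsets.}
By \eqref{eq:frob}, write $y_\tau=4h\alpha_\tau+4g^2w(P)\beta_\tau$ for $1\le\tau\le11$. We have $\sum_\tau(\alpha_\tau+\beta_\tau)\sim\mu/(4h)$, whereas $(q-1)/2\sim\mu/(2h)$. So we can choose consecutive intervals of lengths $\alpha_1,\beta_1,\dots,\alpha_{11},\beta_{11}$ at the start of $\{1,\dots,(q-1)/2\}$. We now place each block in its own layer, as follows.
\begin{itemize}
\item On the interval of length $\alpha_\tau$, place $(F,\psi)$ for each block $\psi$ of type $\tau$.
\item On the interval of length $\beta_\tau$, place $(P,\psi)$ for each block $\psi$ of type $\tau$, and $(P',\psi)$ for the block of type 0.
\item On the rest of $\{1,\dots,(q-1)/2\}$, place $(F,\psi)$ for the block of type 0.
\end{itemize}
Every position that joins a half to itself with nonzero offset is now covered exactly once. Since $g^2w(F)=g^2(w(P)+w(P'))=h$, formula \eqref{eq:place} shows that a block $\psi$ of type $\tau$ contributes $4y_\tau\Gamma(\psi)$ in total. This includes $\tau=0$.

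\textbf{Offset zero.}
In layer 0 take
\[
K=I,\qquad T=-A+2B\ot\varphi,\qquad T'=2F\ot\varphi.
\]
In layer 1 take
\[
K=K_0,\qquad T=-A+2A\ot\JJ,\qquad T'=2F\ot\Hin\ot\JJ,
\]
and add $2F\ot\Omega\ot\Hin\ot\JJ$ to the list of the $M_i$, with $\Omega$ acting on the pair index.

Apart from the common summand $-A$, these choices cover each position that joins a half to itself with offset zero exactly once. Indeed, the last matrix covers the positions whose pair indices differ. Among the others, the $T'$-summand of layer 1 covers those whose $\RR_0$-coordinates differ. The $T'$-summand of layer 0 covers those whose $\RR_0$-coordinates agree and whose $\RR_1$-coordinates differ. The rest are divided between $A\ot\JJ$ and $B\ot\varphi$.

\textbf{A band between the halves.}
By \eqref{eq:frob}, write $\zeta=4h\alpha+4g^2w(P')\beta$, and put $\omega=\alpha+\beta$. Then $\omega\le\zeta<q\ell/2$. Let $u$ be the permutation of the sites that adds one to both the $\Z_q$-coordinate and the $\Z_\ell$-coordinate. Since $\ell\nmid q$, it has $a$ cycles, each of length $q\ell$.

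In layer 1, place $(F,\Omega\ot\Hin)$ on $\{1,\dots,\alpha\}$ and $(P',\Omega\ot\Hin)$ on $\{\alpha+1,\dots,\omega\}$, now with $u$ instead of $z$ and with this $\Omega$ acting on the half. These summands join each half to the other one. They have $\zeta$ nonzero entries per row, and they contribute $4\zeta I$ to the Gram matrix.

\textbf{Gram matrices.}
Each layer has at most $116k+1<t$ matrices $M_i$. Each $M_i$ is a coefficient matrix tensored with a symmetric or skew matrix. By (C0) and (C1), these second factors commute with each other and with the symmetric matrices that accompany $A,B,F$ in $T$ and $T'$. They are symmetric when the coefficient is $P$ and skew otherwise, and $P'$ does not occur in layer 0. Hence \eqref{eq:types} gives all the hypotheses of Lemma \ref{lem:assembly}.

In layer 0, the first two summands of \eqref{eq:assembly} contribute
\[
rI+4\big(2b-r+2b(g-1)\big)\varphi^2=rI+4w_0\,a\big((\ell+1)\JJ_1-\JJ\big).
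\]
Add the contributions listed in Table \ref{tab:types}. The coefficient of $\JJ$ is $-4\mu$ by \eqref{eq:1}. The coefficients of $\JJ_2$ and $\JJ_1$ vanish by \eqref{eq:2} and \eqref{eq:4}. By \eqref{eq:1}--\eqref{eq:4}, the coefficient of $I$ is
\[
r+4\big((\ell+1)y_3+y_4+a(y_6+\ell y_7)\big)=r+4\big(a(\ell+1)\mu+y_4+a^2y_5\big)=p.
\]
Thus
\begin{equation}\label{eq:G0}
G_0G_0^\top=pI-m\JJ.
\end{equation}
In layer 1, the summands of offset zero contribute $rI+4(r(L-1)+w_1L)\JJ$. By \eqref{eq:5} and \eqref{eq:6}, the matrix $G_1G_1^\top$ is therefore a multiple of $I$.

To find this multiple, write $G_i=2V_i-A$. The matrices $V_0,V_1$ are ternary with disjoint supports, and $V_1$ agrees with $A$ on the support of $A$. Together they have $2hqL+\zeta=2x+r-\mu$ nonzero entries in each row. The diagonal of \eqref{eq:G0} shows that $V_0$ has $x-\mu$ of these, so $V_1$ has $x+r$. A row of $G_1$ has squared norm $4(x+r)-3r=p$, and hence $G_1G_1^\top=pI$.

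Now define
\[
V=V_0\ot J_++V_1\ot J_--A\ot I_2=\tfrac12\big(G_0\ot J_++G_1\ot J_-\big).
\]
This is a ternary matrix with $8h$ rows per site. It satisfies
\begin{equation}\label{eq:V}
VV^\top=pI-\tfrac m2\,\JJ\ot J_+ .
\end{equation}
Within a half, its only zeros are on the support of $A\ot I_2$, which joins each site to itself. Between the halves, it is supported on the band.

\subsection{Step 5: Construction of $U$ and Removal of Rows}

The matrix $U$ is indexed like $V$, except that its set of sites is $\Z_{q'}$. Let $v$ be the cyclic shift of $\Z_{q'}$. Put $f_0=\Omega\ot\Hin\ot H$, where $\Omega$ acts on the half and $H$ acts on the factor that carries $J_\pm$ in $V$.

Build $U$ by \eqref{eq:assembly}, with the factors arranged as in layer 1, and with $T=A$ and $T'=0$. The matrices $M_i$ are the following, with the polynomials $\pi$ taken from Lemma \ref{lem:golay} as before:
\begin{itemize}
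\item the terms of $(P,\pi(v)\ot f_0)$, for exponents in $\{\alpha+1,\dots,\omega\}$;
\item the terms of $(F,\pi(v)\ot f_0)$, for exponents in $\{\omega+1,\dots,(q'-1)/2\}$;
\item the matrix $F\ot H\ot f_0$, with $H$ acting on the pair index.
\end{itemize}
The matrix $H\ot f_0$ is skew, and it commutes or anticommutes with the second factor of each term. So Lemma \ref{lem:assembly} applies, and $UU^\top$ is a multiple of $I$. The matrix $U$ is ternary, with $r+4hq'-2\zeta$ nonzero entries in each row. By \eqref{eq:qprime}, $UU^\top=pI$.

The supports of $U$ and $V$ obey complementary rules. Within a half, $U$ is supported exactly on $A\ot I_2$. Between the halves, the support depends on the distance $d$ between the two sites, measured along the cycles of $u$ for $V$ and along the cycle of $v$ for $U$. On the factor $[2b]$ it is as follows, and it is unrestricted on the other factors.
\[
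\begin{array}{c|ccc}
&1\le d\le\alpha&\alpha<d\le\omega&\text{all other pairs of sites}\\\hline
V&J&\text{support of }P'&0\\
U&0&\text{support of }P&J
\end{array}
\]

Cut each of the $a$ cycles of $u$ into a path, and lay these paths end to end on $\{0,\dots,qL-1\}\subset\Z_{q'}$. This identifies the rows and columns of $V$ with some of those of $U$. Call a site {\em good} if it is not among the first $\omega$ or the last $\omega$ sites of its path. For a good site and each $d\le\omega$, the sites at distance $d$ are the same for $u$ and for $v$. Hence, on the rows at good sites and the columns of $V$, the two supports are complementary.

By \eqref{eq:V}, the rows of $V$ fall into $4hq$ classes of size $2L$. Distinct rows have inner product $-m/2$ within a class and $0$ otherwise. Choose $\min(m,4hq)$ classes, and keep only their rows at good sites. Let $\tilde U,\tilde V$ be the restrictions of $U,V$ to these rows and to the columns of $V$.

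It remains to supply $Z_U$ and $Z_V$. Assign distinct rows of a Hadamard matrix of order $m$ to the chosen classes. Let each row of $Z_V$ be the row assigned to its class. Then $2\tilde V\tilde V^\top+Z_VZ_V^\top=2pI$.

The columns of $U$ that are missing from $\tilde U$ lie at distance more than $\omega$ from every good site. On the kept rows, such a column is therefore zero in its own half and $\pm1$ throughout the other half. Pair each such column $\xi$ with the corresponding column $\xi'$ of the other half. Let $Z_U$ consist of the sign vectors $\xi+\xi'$ and $\xi-\xi'$. These contribute $2\xi\xi^\top+2\xi'\xi'^\top$, so $2\tilde U\tilde U^\top+Z_UZ_U^\top=2pI$.

We have kept at least $\min(2Lm,8hqL)-16ha\omega$ rows. By Lemma \ref{lem:layers},
\[
n-R(n)\le\max(n-4Lm,\ n-16hqL)+32ha\omega.
\]
By Lemma \ref{lem:primes} and \eqref{eq:zeta},
\begin{align*}
n-4Lm&=n-4a(\ell+1)m+4am=n^{1/2+3\epsilon+o(1)},\\
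n-16hqL&=2m+8\zeta-4r=n^{1/2+2\epsilon+o(1)},\\
32ha\omega&\le32ha\zeta\le n^{1/2-\epsilon+o(1)}.
\end{align*}
Hence $n-R(n)\le n^{1/2+3\epsilon+o(1)}$, and Theorem \ref{thm:main} follows. \hfill$\square$

\appendix

This appendix proves Lemmas \ref{lem:golay}--\ref{lem:N} and Lemma \ref{lem:primes}. For the first of these we repeat the short argument given in \cite{young}.

\begin{proof}[Proof of Lemma \ref{lem:golay}]
For every $j$ of the form $2^i10^{i'}$ with $i,i'\ge0$ there is a Golay pair, that is, two sign polynomials of length $j$ with $\pi_1(z)\pi_1(z^{-1})+\pi_2(z)\pi_2(z^{-1})=2j$ \cite{turyn}. Fix $0<\eta<1$. Since $\log_210$ is irrational, $[(1-\eta)y,y]$ contains such a $j$ for every large $y$. By greedy subtraction, every even number up to $n$ is the total length of at most $\log n/\log(1/\eta)+O_\eta(1)$ pairs. For an odd number, add the polynomial $1$. As $\eta$ is arbitrary, the lemma follows.
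\end{proof}

The next proof uses the rank-one blocks of Kharaghani \cite{kharaghani}.

\begin{proof}[Proof of Lemma \ref{lem:K}]
For $\xi,\eta\in\mathbb F_2^t$, let $\Pi(\xi,\eta)$ be the signed permutation matrix $e_y\mapsto(-1)^{\eta\cdot y}e_{y+\xi}$. It is symmetric if $\xi\cdot\eta=0$. Two such matrices commute or anticommute according to whether $\xi\cdot\eta'+\xi'\cdot\eta$ is $0$ or $1$.

Identify $\mathbb F_2^t$ with a field, let $\theta$ be a primitive element, and let $(\xi_s)_{s\in\Z_{2^t}}$ be the cyclic list $0,1,\theta,\dots,\theta^{2^t-2}$. Fix $s$. At most one of $\xi_s,\dots,\xi_{s+t-1}$ is zero. The others are consecutive powers of $\theta$, so they are linearly independent. Order the indices $0,\dots,t-1$ so that an index $i$ with $\xi_{s+i}=0$, if there is one, comes last. Extend $\sigma$ symmetrically. By independence, we can choose $\eta_{s,j}$ so that $\eta_{s,j}\cdot\xi_{s+i}=1$ exactly when $i$ precedes $j$ and $\sigma_{ij}=-1$. The matrices $\Pi_{s,j}=\Pi(\xi_{s+j},\eta_{s,j})$ are then symmetric and have the required commutation pattern.

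Let $\chi_s$ be the columns of $H_{2^t}$, and put
\[
K_j=\sum_s\Pi_{s,j}\ot\chi_s\chi_s^\top.
\]
For fixed $j$, the supports of the $\Pi_{s,j}$ partition $J$, so $K_j$ is a symmetric sign matrix. Moreover, $K_iK_j=2^t\sum_s\Pi_{s,i}\Pi_{s,j}\ot\chi_s\chi_s^\top$. This gives both $K_j^2=4^tI$ and the commutation relations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
Evaluate the polynomials of Lemma \ref{lem:golay}, with exponents partitioning $\{1,\dots,(\ell-1)/2\}$, at the cyclic shift of $\Z_\ell$. For each resulting $f$, form $I_2\ot(f-f^\top)$, which we call of the first kind, and $\Omega\ot(f+f^\top)$, of the second kind. This gives at most $2k$ commuting skew matrices $E_i$, $i\ge1$. Their supports partition $J_2\ot(J-I)$, and their Gram matrices add up to $2(\ell-1)I$.

By Lemma \ref{lem:K}, choose pairwise anticommuting $K_i$, $i\ge1$, and two further matrices $K_0,K_*$ as follows. The matrix $K_0$ commutes with $K_i$ if $E_i$ is of the first kind, and anticommutes with it otherwise. The matrix $K_*$ commutes with $K_0$ and anticommutes with every $K_i$, $i\ge1$. Put
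\[
\Phi^\circ=\sum_{i\ge1}K_i\ot E_i,\qquad S=K_0\ot H,\qquad S'=K_*\ot H.
\]
The summands of $\Phi^\circ$ are skew and anticommute, which gives its Gram matrix. Each summand commutes with $I\ot c$, and with $S\ot c$ because $H\Omega=-\Omega H$. Finally, $\kappa$ anticommutes with $f-f^\top$ and commutes with $f+f^\top$. So each summand anticommutes with $S'\ot\kappa$ in exactly two of the three Kronecker factors, and hence commutes with it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Write $a+1=4j$, and let $z$ be the negacyclic shift of order $4j$, so that $z^{4j}=-I$ and $z^\top=z^{-1}$. Take the polynomials of Lemma \ref{lem:golay} with exponents partitioning $\{1,\dots,j-1\}$. For each $f=\pi(z)$, form $f-f^\top$ and $z^{2j}(f+f^\top)$. Add the two matrices $z^{2j}$ and $z^j-z^{-j}$. This gives at most $2k+2\le t$ commuting skew matrices $E_i$. Their supports partition $J-I$, and their Gram matrices add up to $(4(j-1)+1+2)I=aI$.

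Consider the Clifford algebra with anticommuting generators $e_1,\dots,e_t$ of square $-1$, in its basis of $2^t$ monomials. Left multiplications by signed monomials form a group $\mathcal G$ of signed permutation matrices, and left multiplication $\lambda_i$ by $e_i$ is skew. Let $W$ be right multiplication by $(1+e_1)\cdots(1+e_t)$. This is a Hadamard matrix, and both $W$ and $W^\top$ commute with $\mathcal G$.

The matrix $M=\sum_i\lambda_i\ot E_i$ satisfies $MM^\top=aI$. View it as an $(a+1)\times(a+1)$ array with zero diagonal and with all other entries in $\mathcal G$. Multiply its rows on the left, and its columns on the right, by elements of $\mathcal G$, so that the off-diagonal entries of the first row and column become $I$. Let $N_0$ be the array that remains when that row and column are deleted. Orthogonality of the rows and of the columns gives
\[
N_0(I\ot J)=(I\ot J)N_0=0,\qquad N_0N_0^\top=N_0^\top N_0=I\ot(aI-J).
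\]
Take $N=N_0(W\ot I)$.
\end{proof}

The last proof uses three standard results.
\begin{enumerate}
\item {\em Linnik's theorem} \cite[Chapter 18]{ik}. There is an absolute constant $c$ such that, for $d\ge2$ and $y\ge d^c$, each reduced residue class modulo $d$ contains $\gg y/(d^2\log y)$ primes up to $y$.
\item {\em The mean value theorem} \cite[Theorem 9.1]{ik}. On any interval of length $\Delta$, we have $\int|\sum_{j\le y}\gamma_jj^{-is}|^2ds\ll(\Delta+y)\sum_j|\gamma_j|^2$.
\item {\em Van der Corput's estimate} \cite[Theorem 5.13]{titchmarsh}. If $\nu\ge2$ and a smooth real function $\phi$ has $|\phi^{(\nu)}|\asymp\lambda$ on an interval of length $y\ge1$, then the sum of $e^{2\pi i\phi(j)}$ over the integers in that interval is
\[
\ll y\lambda^{1/(2^\nu-2)}+y^{1-4/2^{\nu}}\lambda^{-1/(2^\nu-2)}.
\]
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:primes}]
Put $d=16h=n^{o(1)}$ and $\Delta=n^{1/2-3\epsilon}$. By Linnik's theorem and a dyadic decomposition, there are sets $\mathcal L\subset[X_1,2X_1]$ and $\mathcal M\subset[X_2,2X_2]$ with the following properties. Each $l\in\mathcal L$ is a multiple of $d$ with $l-1$ prime. Each $m\in\mathcal M$ is congruent to $n$ modulo $d$ with $m-1$ prime. Both $X_1$ and $|\mathcal L|$ are $n^{1/2-3\epsilon+o(1)}$, and both $X_2$ and $|\mathcal M|$ are $n^{1/2+2\epsilon+o(1)}$.

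Put $X=n/(4X_1X_2)=n^{\epsilon+o(1)}$, and let $\mathcal A$ be the set of integers $a\in[X/8,X]$ with $a\equiv-1\pmod d$. Fix a nonzero smooth function $\theta\ge0$ supported in $[1,2]$. It suffices to show that
\[
\mathcal S=\sum_{l\in\mathcal L}\sum_{m\in\mathcal M}\sum_{a\in\mathcal A}\theta\Big(\Delta\log\frac n{4alm}\Big)>0.
\]
Indeed, a nonzero term has $n-4alm\asymp n/\Delta$, and we can take $\ell=l-1$.

Let $\mathcal S'$ be the same expression with $\sum_{a\in\mathcal A}$ replaced by $d^{-1}\int_{X/8}^Xda$. Since $n/(4lm)\in[X/4,X]$,
\[
\mathcal S'\gg\frac{X|\mathcal L||\mathcal M|}{d\Delta}.
\]
To compare the two, put
\[
e(s)=\sum_{a\in\mathcal A}a^{-is}-\frac1d\int_{X/8}^Xa^{-is}\,da.
\]
We claim that $e(s)\ll Xn^{-\eta}$ for $|s|\le n$, with $\eta=\eta(\epsilon)>0$.

For $|s|\le X^{1/2}$, comparing the sum with the integral gives $e(s)\ll1+|s|$. For $X^{1/2}\le|s|\le n$, the integral is $O(X^{1/2})$. In the sum, write $a=dj-1$, so that $j$ runs over an interval of length comparable to $y=X/d=n^{\epsilon+o(1)}$. The $\nu$-th derivative of the phase has size $\asymp_\nu|s|y^{-\nu}$. Choose $\nu$ with $y^{-3/2}\le|s|y^{-\nu}<y^{-1/2}$. Then $2\le\nu\ll1/\epsilon$, and van der Corput's estimate bounds the sum by $O(y^{1-2^{-\nu-1}})$. This proves the claim.

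By Fourier inversion,
\[
|\mathcal S-\mathcal S'|\ll\frac1\Delta\int_{\mathbb R}\big|\hat\theta(s/\Delta)\,e(s)\big|\,\Big|\sum_{l\in\mathcal L}l^{-is}\Big|\,\Big|\sum_{m\in\mathcal M}m^{-is}\Big|\,ds.
\]
The range $|s|>n$ is negligible because $\hat\theta$ decays rapidly. On any interval of length $\Delta$, the Cauchy--Schwarz inequality and the mean value theorem bound the integral of the last two factors by
\[
O\Big(\sqrt{(\Delta+X_1)|\mathcal L|\,(\Delta+X_2)|\mathcal M|}\Big)=n^{o(1)}|\mathcal L||\mathcal M|.
\]
Summing over these intervals, and using the decay of $\hat\theta$ again, gives
\[
|\mathcal S-\mathcal S'|\le n^{-\eta+o(1)}\frac{X|\mathcal L||\mathcal M|}{\Delta}=o(\mathcal S').
\]
Hence $\mathcal S>0$ for large $n$.
\end{proof}

\end{document}
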